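\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[Critical exponents for stochastic wave equations]{Critical exponents for stochastic wave equations with power-like coefficients in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random field solutions to the wave equation in $\RR^3$ with drift $|u|^p$, diffusion coefficient $|u|^\gamma$, compactly supported initial values, and a Gaussian noise with Riesz spatial covariance. We find the curve in the $(p,\gamma)$ plane that separates two behaviours. On one side, every non-trivial solution blows up almost surely, however small it is. On the other, small solutions are global with probability close to one. Without drift, the threshold is an explicit exponent $\gamma_c$, and the critical case blows up. Blow-up is detected by testing the solution against an auxiliary wave driven by a smoothed copy of the same noise.
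\end{abstract}
\maketitle

\section{Introduction}

This article is about the lifetime of solutions to
\begin{align}\label{wave}
&\partial_t^2u(t,x)-\Delta u(t,x)=b(u(t,x))+\sigma(u(t,x))\dot W(t,x),\qquad t>0,\ x\in\RR^3,\notag\\
&u(0,x)=\eps u_0(x),\qquad \partial_tu(0,x)=\eps v_0(x).
\end{align}
The Gaussian noise $W$ is white in time, with spatial covariance $f(x)=|x|^{-\beta}$, $0<\beta<2$. The functions $u_0,v_0$ are smooth with compact support, and $\eps>0$. The coefficients are locally Lipschitz and vanish at the origin. The model case is
\begin{equation}\label{model}
b(z)=|z|^p,\qquad \sigma(z)=|z|^\gamma,\qquad p,\gamma>1,
\end{equation}
and we use $p=\infty$ to denote the equation without drift. A random field solution is an adapted process satisfying
\begin{align}\label{mild}
u(t,x)=I_0(t,x)&+\int_0^t[G(t-s)*b(u(s))](x)\,ds\notag\\
&+\int_0^t\!\!\int_{\RR^3}G(t-s,x-dy)\,\sigma(u(s,y))\,W(ds,dy),
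\end{align}
where $G$ is the fundamental solution of the wave operator and $I_0$ is the free wave with the given initial values. There is a unique continuous solution up to a blow-up time $\tau$. We ask when $\tau$ can be infinite.

For $\sigma=0$ the answer is John's theorem \cite{John}: every non-trivial solution blows up if $p<1+\sqrt2$, and small solutions are global if $p>1+\sqrt2$. Schaeffer \cite{Sch} proved blow-up at the critical power. The extension to other dimensions is the Strauss conjecture (see \cite{Str,Si,GLS}).

For multiplicative noise, the known sufficient conditions for global existence of random field solutions allow logarithmic corrections to linear growth. The first is due to Mueller \cite{Mu}, in dimensions one and two. Millet and Sanz-Sol\'e \cite{MS} treated coefficients of order $|z|(\ln|z|)^a$ in dimensions up to three, and Huang and Tao \cite{HT} improved the exponents in dimension three. Polynomial growth has been handled when the drift is a restoring force and the noise is smooth \cite{Ch1}. In the other direction, Chow \cite{Ch2} proved blow-up of second moments, and Foondun and Nualart \cite{FN} characterised blow-up caused by the drift in dimension one. Mueller and Richards \cite{MR} raised the question of blow-up caused by the noise, again in dimension one; for the heat equation this goes back to \cite{MSo}.

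Our starting point is the second setting of \cite{MS}: compactly supported initial values and $b(0)=\sigma(0)=0$. The estimates there do not use the decay of waves, and it is this decay that decides the question for power-like coefficients. Set
\begin{align}\label{exps}
&\vartheta_b=p-1, &&\vartheta_\sigma=\gamma-\frac{(1-\beta)_+}2, &&\vartheta=\min(\vartheta_b,\vartheta_\sigma),\notag\\
&\alpha_b=\frac2{p-1}, &&\alpha_\sigma=\frac{3-\beta}{2(\gamma-1)}, &&\alpha=\max(\alpha_b,\alpha_\sigma).
\end{align}
The equation $\vartheta_b=\alpha_b$ gives $p=1+\sqrt2$. The equation $\vartheta_\sigma=\alpha_\sigma$ gives
\begin{equation}\label{gc}
\gamma=\gamma_c:=\begin{cases}\frac14\big(3-\beta+\sqrt{(3-\beta)^2+16}\,\big),&0<\beta\le1,\\[1mm]
\frac12\big(1+\sqrt{7-2\beta}\,\big),&1\le\beta<2.\end{cases}
\end{equation}
The main results are Theorems \ref{blow} and \ref{global}. In the model case \eqref{model} they say the following.
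\smallskip

{\em If $\vartheta<\alpha$, or if $\gamma=\gamma_c$, then $\tau<\infty$ almost surely, for all non-zero initial values and all $\eps>0$. If $\vartheta>\alpha$, then $P(\tau=\infty)\to1$ as $\eps\to0$. In particular, without drift, blow-up is certain for all non-zero initial values if and only if $\gamma\le\gamma_c$.}
\smallskip

The exponents have a simple meaning. The free wave has size $1/t$ on a shell of unit thickness. Through the coefficients, this shell radiates into the interior of the light cone, where it creates a field of size $t^{-\vartheta}$. On the other hand, $t^{-\alpha}$ is the size at which the nonlinear terms matter over a time $t$. The change of formula at $\beta=1$ occurs because, for $\beta>1$, most of the radiation created by the noise has the wavelength of the shell's thickness and not that of its radius.

The deterministic proofs of blow-up rest on positivity: $\int u\,dx$ is convex in time and satisfies a superlinear differential inequality \cite{Ka,Si}. A stochastic integral has no sign, and a martingale with large quadratic variation may well be close to zero. Infinite moments do not imply blow-up either. We therefore build a smooth auxiliary wave $V$, driven by a short-range copy of the same noise. By It\^o's formula, the energy pairing of $u$ and $V$ has a non-negative drift which is linear in $\sigma(u)$, and this drift dominates the martingale terms when the range is short enough. This gives lower bounds for $u$ that hold with high probability and need no upper bound on $\sigma$. They replace positivity in an iteration in the style of \cite{John}.

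Section \ref{s2} collects the notation. Section \ref{s3} proves almost sure blow-up. Section \ref{s4} proves global existence, using a variant of John's weighted norms and the transfer of increments of \cite{DSS}. Section \ref{s5} gives examples, and Section \ref{s6} contains a geometric lemma.

We leave open the points of the curve $\vartheta=\alpha$ with $\gamma\ne\gamma_c$. We do not treat other dimensions or covariances, and the blow-up theorem requires non-negative coefficients.

\section{Preliminaries and notations}\label{s2}

A dilation of $(t,x)$ multiplies $b$ and $\sigma$ by constants, so we assume that $u_0,v_0$ are supported in $B(0;1)$. We view $W$ as a cylindrical Wiener process on the Hilbert space $\cH$ with norm
\[
\|h\|_\cH^2=\iint h(y)h(z)f(y-z)\,dy\,dz=(2\pi)^{-3}\int|\hat h|^2\hat f\,d\xi,\qquad \hat f(\xi)=c_\beta|\xi|^{\beta-3}.
\]
The measure $G(t)$ is $(4\pi t)^{-1}$ times the surface measure $dS$ of the sphere of radius $t$. Write
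\begin{align*}
\cL[F](t,x)&=\int_0^t[G(t-s)*F(s)](x)\,ds,\\
\cQ[g](t,x)&=\int_0^t\!\!\iint G(t-s,x-dy)G(t-s,x-dz)f(y-z)g(s,y)g(s,z)\,ds,
\end{align*}
and let $J[g]$ be the stochastic integral in \eqref{mild} with $g$ in place of $\sigma(u)$. The variable $J[g](t,x)$ is the terminal value of a continuous local martingale with quadratic variation $\cQ[g](t,x)$ (see \cite{Dal,NQ}). The functional $\cQ^{1/2}$ is subadditive and, since $f,G\ge0$, it is monotone on non-negative functions. The Burkholder--Davis--Gundy (BDG) and Minkowski inequalities give
\begin{equation}\label{bdg}
\|J[g](t,x)\|_{L^m(\Omega)}\le C_m\,\cQ\big[\|g\|_{L^m(\Omega)}\big](t,x)^{1/2},\qquad m\ge2.
\end{equation}

For globally Lipschitz coefficients, \eqref{mild} has a unique solution \cite{Dal,DQ}. It has a continuous version (\cite{DSS}, \cite[Sections 4 and 5.1]{MS}) and vanishes for $|x|>t+1$ \cite[Section 6.1]{MS}. Truncating the coefficients at level $N$, and stopping at the first time $\tau_N$ at which $\sup_x|u|\ge N$, gives the unique maximal continuous solution on $[0,\tau)$, where $\tau=\lim_N\tau_N$. It is unbounded on $[0,\tau)\times\RR^3$ if $\tau<\infty$. By the stochastic Fubini theorem, it also solves \eqref{wave} in the sense of distributions.

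On the sphere with centre $x$ and radius $R$, the variable $\rho=|y|$ has distribution
\begin{equation}\label{area}
dS=\frac{2\pi R}{|x|}\,\rho\,d\rho,\qquad \big||x|-R\big|\le\rho\le|x|+R .
\end{equation}

\noindent{\em Notations.} Fix a smooth radial probability density $\varphi$ supported in $B(0;1/2)$, and let $\phi=\varphi*\varphi$. Set $\varphi_\lambda=\lambda^3\varphi(\lambda\,\cdot)$, and define $\phi_\lambda$ in the same way. Let $k_\lambda(t)=\phi_\lambda*G(t)$ and $k^0_\lambda(t)=\varphi_\lambda*G(t)$, extended as odd functions of $t$. Huygens' principle, the decay of free waves and scaling show that both kernels $k$ satisfy
\begin{equation}\label{ker}
|\nabla_{t,x}k|^2+\lambda^{-2}|\nabla^2_{t,x}k|^2\le C\lambda^3\mathsf K_\lambda,\qquad
\mathsf K_\lambda(t,x):=\frac{\lambda^3\,1_{\{||x|-|t||\le1/\lambda\}}}{(1+\lambda|t|)^2}.
\end{equation}
Note that $\int\mathsf K_\lambda\,dx\le C$ and $\mathsf K_\lambda\le\lambda t^{-2}$. The letters $c,C$ stand for positive constants whose value may vary.

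\section{Almost sure blow-up}\label{s3}

In this section we assume the following.
\smallskip

\noindent{\bf(Cb)} There is $c_0>0$ such that $b(z)\ge c_0|z|^p$ and $\sigma(z)\ge c_0|z|^\gamma$ for all $z\in\RR$. If $p=\infty$, the first inequality means $b\ge0$.
\smallskip

The size of the initial values plays no role here. We absorb $\eps$ into $u_0,v_0$, and use that letter for small probabilities. Put $F=b(u)$ and $g=\sigma(u)$ on $[0,\tau)$, and $F=g=0$ afterwards. We measure the forcing by
\[
Y(t)=Y_0+B(t)+Z(t)^{1/2},\qquad B(t)=\int_0^t\!\!\int F\,dy\,ds,\qquad Z(t)=\int_0^t\|g(s)\|_\cH^2\,ds,
\]
where $Y_0=\|v_0\|_{L^1}+\|\nabla u_0\|_{L^1}$. The process $Y$ is continuous and non-decreasing on $[0,\tau)$. Since $g\ge0$ is supported in $\{|y|\le s+1\}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Ylow}
Y(T)\ge\int_0^T\!\!\int F\,dy\,ds+c\,T^{-\frac{1+\beta}2}\int_0^T\!\!\int g\,dy\,ds,\qquad T\ge1.
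\end{equation}

\subsection{Moment estimates for an auxiliary wave}

Fix $\lambda>0$ and let $\Psi(x)=e^{1-|x|^2}$, so that $\Psi\ge1$ on the unit ball. Let $R_\lambda$ be the Fourier multiplier with symbol $\widehat{\Psi(\lambda\cdot)}/\hat f$. Then
\begin{equation}\label{R}
\langle h,R_\lambda k\rangle_\cH=\iint h(y)k(z)\Psi(\lambda(y-z))\,dy\,dz,\qquad
\|R_\lambda k\|_\cH^2\le C\lambda^{-3-\beta}\|k\|_{L^2}^2.
\end{equation}
Define a smooth noise by $W_\lambda(k)=W(R_\lambda k)$. Let $\chi\ge0$ be a predictable field such that, for some numbers $q\ge1/\lambda$ and $a>0$,
\begin{equation}\label{chi}
\operatorname{supp}\chi\subset\{0\le s\le q,\ |y|\le q\},\qquad\int_0^q\|\chi(s)\|_\infty^2\,ds\le a^2.
\end{equation}
The auxiliary wave is
\[
V(t,x)=\int_0^t\!\!\int k_\lambda(t-s,x-y)\chi(s,y)\,W_\lambda(ds,dy).
\]
It is smooth in $x$, has compact support at each time, and solves $\partial_t^2V-\Delta V=\phi_\lambda*(\chi\dot W_\lambda)$. Let $V^0$ be defined with $k^0_\lambda$ in place of $k_\lambda$, so that $V=\varphi_\lambda*V^0$. By \eqref{ker} and \eqref{R}, the stochastic integrals $\nabla_{t,x}V(t,x)$ and $\nabla_{t,x}V^0(t,x)$ have quadratic variation at most
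\begin{equation}\label{qv}
C\lambda^{-\beta}\iint\chi(s,y)^2\,\mathsf K_\lambda(t-s,x-y)\,dy\,ds.
\end{equation}
For $t<\tau$, set
\[
\Gamma(t)=\langle\partial_tu,\partial_tV\rangle-\langle u,\Delta V\rangle,\qquad D(t)=\int_0^t\!\!\int g\,(\phi_\lambda*\chi)\,dy\,ds.
\]

\begin{lemma}\label{corr}
Let $\nu\in[0,1)$, $\iota>0$ and $z\ge Y_0$. Let $S\le\tau$ be a stopping time such that $Y(t)\le z(1+t/q)^\nu$ for $t<S$. Then
\[
E\Big(\sup_{t<S}\,(D(t)-\Gamma(t))_+\Big)\le C(\beta,\nu,\iota)\,(\lambda q)^\iota\lambda^{-\beta/2}a\,z.
\]
\end{lemma}

\begin{proof}
By monotone convergence, we may assume $S\le\tau_N$. Then $u$ and $\partial_tu$ are semimartingales in $H^{-3}$, while $V$ and $\partial_tV$ are semimartingales in every $H^m$. In It\^o's formula for $\Gamma$ the Laplacians cancel, and \eqref{R} gives
\begin{align*}
\Gamma(t)={}&\int_0^t\!\!\iint g(s,y)\phi_\lambda(y-y')\chi(s,y')\Psi(\lambda(y-y'))\,dy\,dy'\,ds\\
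&+\int_0^t\langle F,\partial_tV\rangle\,ds+N_1(t)+N_2(t),
\end{align*}
where
\[
N_1(t)=\int_0^t\!\!\int g\,\partial_tV\,W(ds,dy),\qquad N_2(t)=\int_0^t\!\!\int\chi\,(\phi_\lambda*\partial_tu)\,W_\lambda(ds,dy).
\]
The first term is at least $D(t)$. We bound the other three.
\smallskip

\noindent{\em Estimate of $\partial_tV$.} For $t\in\RR$, consider the martingale in $s$
\[
N(s;t,x)=\int_0^s\!\!\int\partial_tk_\lambda(t-s',x-y)\chi(s',y)\,W_\lambda(ds',dy).
\]
It is smooth in $(t,x)$, and $\partial_tV(t,x)=N(t;t,x)$. Both $N$ and $\lambda^{-1}\nabla_{t,x}N$ have quadratic variation bounded by \eqref{qv}, and hence by $C\lambda^{-\beta}a^2(1+|t|/q)^{-2}$. Indeed, for $|t|\le2q$ we use $\int\mathsf K_\lambda\le C$. For $|t|\ge2q$ we use that a spherical shell of thickness $2/\lambda$ meets $B(0;q)$ in a volume at most $Cq^2/\lambda$.

Let $V_j^*$ be the supremum of $|\partial_tV|$ over $2^j\le1+t/q\le2^{j+1}$ and $x\in\RR^3$. The support of $\partial_tV$ in this region is covered by $C(2^j\lambda q)^4$ cubes of side $1/\lambda$. The Sobolev inequality on each cube and the BDG inequality give, for $m>4$,
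\[
\|V_j^*\|_{L^m(\Omega)}\le C_m\lambda^{-\beta/2}a\,2^{-j}(2^j\lambda q)^{4/m}.
\]
Take $4/m<\min(\iota,1-\nu)$. Since $g,f\ge0$, we have $\|g\,\partial_tV\|_\cH\le\|\partial_tV\|_\infty\|g\|_\cH$. Therefore
\[
\int_0^S|\langle F,\partial_tV\rangle|\,ds+\langle N_1\rangle_S^{1/2}\le2z\sum_{j\ge0}2^{(j+1)\nu}V_j^*,
\]
and the expectation of the right-hand side is at most $C(\lambda q)^\iota\lambda^{-\beta/2}az$.
\smallskip

\noindent{\em Estimate of $N_2$.} By \eqref{R} and \eqref{chi},
\[
\langle N_2\rangle_S^{1/2}\le C\lambda^{-\frac{3+\beta}2}a\sup_{s\le q\wedge S}\|\phi_\lambda*\partial_tu(s)\|_{L^2}.
\]
Apply Duhamel's formula to $\phi_\lambda*u$ in $\dot H^1\times L^2$, where the wave group is unitary. The initial values and the drift contribute at most $\|\phi_\lambda\|_{L^2}(Y_0+B)$. After the group is factored out, the noise term is a Hilbert space valued martingale with quadratic variation
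\[
\int\!\!\iint g(s,y)g(s,y')f(y-y')(\phi_\lambda*\phi_\lambda)(y-y')\,dy\,dy'\,ds\le\|\phi_\lambda\|_{L^2}^2Z.
\]
So the supremum above has expectation at most $C\lambda^{3/2}z$. Applying the BDG inequality to $N_1$ and $N_2$ completes the proof.
\end{proof}

The next lemma turns a lower bound for $\Gamma$ into a lower bound for $u$. For $\delta\ge1/\lambda$, put
\[
U_{\lambda,\delta}=\lambda^{-1}|\nabla\varphi_\lambda*u|+(\lambda\delta)^{-1}|\varphi_\lambda*u|.
\]
Observe that
\begin{equation}\label{Uu}
U_{\lambda,\delta}\le C\lambda^3\,1_{B(0;1/\lambda)}*|u|.
\end{equation}

\begin{lemma}\label{dual}
Let $I\subset[0,\tau)$ be a possibly random closed interval of length $\delta\ge1/\lambda$, on which $\chi$ vanishes. Then
\[
\inf_I\Gamma\le C\lambda\delta^{-1}\int_I\int U_{\lambda,\delta}\,|\nabla_{t,x}V^0|\,dx\,dt.
\]
\end{lemma}

\begin{proof}
Take a smooth probability density $\omega$ supported in $I$, with $\omega\le C/\delta$ and $|\omega'|\le C/\delta^2$. On $I$ we have $\partial_t^2V=\Delta V$. Integrating by parts,
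\begin{align*}
\int\omega\Gamma\,dt&=-\iint u\,(\omega'\partial_tV+2\omega\Delta V)\,dx\,dt\\
&=\iint\big(2\omega\,(\nabla\varphi_\lambda*u)\cdot\nabla V^0-\omega'(\varphi_\lambda*u)\,\partial_tV^0\big)\,dx\,dt.\qedhere
\end{align*}
\end{proof}

\subsection{Uniform bounds on the forcing}

We now show that the solution is unlikely to survive once the forcing exceeds its scale-invariant size.

\begin{prop}\label{double}
There are $\eta,C>0$ such that, for all $T\ge1$ and $z\ge4Y_0$ with $z>0$,
\[
P\big(\tau>2T,\ Y(T)\ge z\big)\le C\,(zT^{\alpha-2})^{-\eta}.
\]
\end{prop}

\begin{proof}
{\em Scaling.} Let $\varrho=p$ if $\alpha=\alpha_b$, and $\varrho=\gamma$ otherwise. The field $T^\alpha u(Tt,Tx)$ solves the equation with a noise of the same law, and with $F,g$ replaced by $T^{\alpha+2}F(T\cdot)$ and $T^{\alpha+(3-\beta)/2}g(T\cdot)$. Its process $Y$ is $T^{\alpha-2}Y(T\cdot)$, and it is still supported in $\{|x|\le t+1\}$. By the choice of $\varrho$, the rescaled fields satisfy $F+g\ge c_0|u|^\varrho$. Only these properties and $F,g\ge0$ will be used. So we may take $T=1$, and we may assume that $z$ is large. By \eqref{Ylow}, applied to $F,g$ cut off at time $t$,
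\begin{equation}\label{uY}
\int_0^t\!\!\int|u|^\varrho\,dx\,ds\le CY(t),\qquad t\le3,\ t<\tau.
\end{equation}

Let $\varrho_0=\min(\varrho,2)$, and let $n\ge2$ be its conjugate exponent. Choose $\eta>0$ so small that $\zeta=8\eta/\beta$ and $\eta'=5\eta+3\zeta/2$ satisfy
\[
\eta'\le1/n,\qquad(1-\eta')\varrho>1.
\]
Let $S_z$ be the first time at which $Y\ge z$, with $S_z=\tau$ if there is none. Put $\delta=z^{-\eta}$ and
\[
A_z=\{S_z\le2,\ S_z+4\delta<S_{2z}\}.
\]
It suffices to show that $P(A_z)\le Cz^{-\eta}$. Indeed, suppose that $\tau>2$, that $Y(1)\ge z$, and that no $A_{2^jz}$, $j\ge0$, occurs. By induction, $S_{2^jz}\le1+4\sum_{i\ge0}(2^iz)^{-\eta}\le2$ for every $j$. Then $Y(2)=\infty$, which is impossible.

Let $S'=\min(S_z+2\delta,S_{2z},3)$. We distinguish two cases on $A_z$.
\smallskip

\noindent{\em Case 1: $Z(S')\le z^{2-2\eta}$.} We have
\[
\frac d{dt}\int u\,dx=\int v_0\,dx+B(t)+N(t),
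\]
where $N$ is a local martingale with quadratic variation $Z$. Outside an event of probability $Cz^{-2\eta}$, we have $|N|\le z/4$ on $[0,S']$. On $[S_z,S_z+2\delta]$, the derivative is then at least $z-2Y_0-z^{1-\eta}-z/4\ge z/8$. Thus the integral of $|u|$ over this time interval is at least $c\delta^2z=cz^{1-2\eta}$. By H\"older's inequality, this contradicts \eqref{uY} for large $z$.
\smallskip

\noindent{\em Case 2: $Z(S')>z^{2-2\eta}$.} For $r=2^{-j}$, $j\ge0$, let
\[
Z_r=\int_0^{S'}\!\!\iint_{|y-y'|\le r}g(s,y)g(s,y')\,dy\,dy'\,ds,\qquad m=z/r.
\]
The support of $g(s)$, $s\le3$, is covered by a bounded number of sets of diameter one, so $Z(S')\le C\sum_rr^{-\beta}Z_r$. Hence, for a fixed $c_1>0$, at least one $r$ satisfies
\begin{equation}\label{dom}
Z_r\ge c_1r^\beta z^2m^{-2\eta}.
\end{equation}
We fix $r$ and show that $A_z$ and \eqref{dom} hold together with probability at most $Cm^{-\eta}$. Summing over $r$ will finish the proof. Take
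\[
\lambda=m^\zeta/r,\qquad\chi(s,y)=1_{\{s\le S'\}}\int_{B(y;2r)}g(s,y')\,dy'.
\]
Then $\lambda\delta\ge1$, $\lambda\le m^2$ and $D(S')\ge Z_r$. Since $f\ge(4r)^{-\beta}$ on $B(0;4r)$,
\[
\|\chi(s)\|_\infty^2\le Cr^\beta\|g(s)\|_\cH^2,\qquad\|\chi(s)\|_{L^2}^2\le Cr^{3+\beta}\|g(s)\|_\cH^2.
\]
So \eqref{chi} holds with $q=6$ and $a=Cr^{\beta/2}z$, and $\iint\chi^2\le Cr^{3+\beta}z^2$.

Apply Lemma \ref{corr} with $S=S_{2z}$, $\nu=0$ and $\iota=\eta/2$. Its right-hand side is at most $Cr^\beta z^2m^{-3\eta}$. Therefore, outside an event of probability $Cm^{-\eta}$,
\begin{equation}\label{Glow}
\Gamma\ge\tfrac12c_1r^\beta z^2m^{-2\eta}\qquad\text{on }I=[S_z+3\delta,S_z+4\delta].
\end{equation}

For $t\in I$, the field $\nabla_{t,x}V^0(t,x)$ coincides with the same stochastic integral taken over $[0,t-\delta]$, which we call $\tilde V(t,x)$. By \eqref{qv}, the quadratic variation of $\tilde V(t,x)$ is at most $C\lambda^{1-\beta}\delta^{-2}r^{3+\beta}z^2$, and its integral in $x$ is at most $C\lambda^{-\beta}r^{3+\beta}z^2$. The BDG inequality gives
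\[
E\int_0^3\!\!\int|\tilde V|^n\,dx\,dt\le C\lambda^{-1}\big(\lambda^{1-\beta}\delta^{-2}r^{3+\beta}z^2\big)^{n/2}.
\]
Thus, outside another event of probability $Cm^{-\eta}$,
\[
\|\nabla_{t,x}V^0\|_{L^n(I\times\RR^3)}\le m^\eta\lambda^{\frac{1-\beta}2-\frac1n}\delta^{-1}r^{\frac{3+\beta}2}z.
\]
Combine this with \eqref{Glow}, Lemma \ref{dual} and \eqref{Uu}. Since $\delta^{-1}\le m^\eta$ and $\lambda r=m^\zeta$, we obtain
\[
\|u\|_{L^{\varrho_0}(I\times\RR^3)}\ge c\,z\,\lambda^{1/n}m^{-\eta'}\ge c\,z^{1-\eta'}r^{\eta'-1/n}\ge c\,z^{1-\eta'}.
\]
As in Case 1, this contradicts \eqref{uY} for large $z$, uniformly in $r$.
\end{proof}

\subsection{Non-existence of a global solution}

Let $\Omega_\infty=\{\tau=\infty\}$. In this subsection, $\bar\alpha$ is a number with $1<\bar\alpha<2$ and $\bar\alpha\le\alpha$; it will be chosen in the proof of Theorem \ref{blow}. By Proposition \ref{double},
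\begin{equation}\label{tight}
P\big(\Omega_\infty\cap\{Y(T)\ge LT^{2-\bar\alpha}\}\big)\le CL^{-\eta},\qquad T\ge1,\ L>4Y_0.
\end{equation}
Given random variables $X_i\ge0$ and numbers $x_i>0$, we write $X_i\succeq x_i$ if for every $\eps>0$ there is $c>0$ such that
\[
P(\Omega_\infty\cap\{X_i<cx_i\})\le\eps\qquad\text{for all }i.
\]
Define
\[
\Sigma(h,T)=\{T\le t\le2T,\ ||x|-t|\le h\},\qquad\cM(h,q)=\int_0^{2q}\!\!\int_{||y|-s|\le h}g\,dy\,ds.
\]
We write $[v]_{\varrho,\Sigma}=(|\Sigma|^{-1}\iint_\Sigma|v|^\varrho)^{1/\varrho}$. The next result gives a lower bound for the radiation emitted by a shell.

\begin{prop}\label{transfer}
Fix $\varrho\in(1,\infty)$. Suppose that, on some set of parameters with $1\le h\le q$,
\begin{equation}\label{hyp}
\cM(h,q)\succeq\mathsf m(h,q),\qquad\mathsf m(h,q)\ge c\,(qh)^{\beta/4}q^{\frac52-\bar\alpha}.
\end{equation}
Then for every $\eps>0$ there are $K\ge1$ and $c'>0$ such that, for each of these $(h,q)$ and each $T\ge14q$,
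\begin{equation}\label{conc}
[U_{K/h,T}]_{\varrho,\Sigma(7q,T)}\ge c'\,\mathsf m(h,q)\,h^{\frac{1-\beta}2}q^{-2}T^{-1}
\end{equation}
holds on $\Omega_\infty$ outside an event of probability $\eps$. In particular,
\begin{equation}\label{conc2}
[u]_{\varrho,\Sigma(8q,T)}\succeq\mathsf m(h,q)\,h^{\frac{1-\beta}2}q^{-2}T^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda=K/h$, and let $\chi$ be the indicator of $\{0\le s\le2q,\ ||y|-s|\le2h\}$. Then \eqref{chi} holds with $4q$ in place of $q$ and $a^2=2q$. Moreover, $D(t)\ge\cM(h,q)$ for $t\ge2q$.

Fix $\nu\in(2-\bar\alpha,1)$. Let $S$ be the first time at which $Y(t)\ge Lq^{2-\bar\alpha}(1+t/q)^\nu$, with $S=\tau$ if there is none. Applying \eqref{tight} at the times $2^{j+1}q$, $j\ge0$, gives $P(\Omega_\infty\cap\{S<\infty\})\le CL^{-\eta}$. Choose $L$ so that this is at most $\eps/4$. By Lemma \ref{corr} with $\iota=\beta/4$, outside a further event of probability $\eps/4$,
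\[
\Gamma(t)\ge\cM(h,q)-C_\eps K^{-\beta/4}(qh)^{\beta/4}q^{\frac52-\bar\alpha},\qquad t\ge2q,
\]
on $\Omega_\infty$. Here $C_\eps$ does not depend on $K,h,q$. By \eqref{hyp}, after discarding a third event of probability $\eps/4$ and fixing $K$ large, we get $\Gamma(t)\ge c_\eps\mathsf m(h,q)$ for $t\ge2q$.

For $t\in[T,2T]$, the wave $V^0$ is supported in $\Sigma(7q,T)$, where $|x|\ge t/2$. By \eqref{area}, a sphere with centre $x$ and radius at most $3T$ meets the support of $\chi(s)$ in an area at most $Cqh$. So \eqref{qv} is at most $C\lambda^{-\beta}T^{-2}q^2h$. Outside a fourth event of probability $\eps/4$, it follows that
\[
[\nabla_{t,x}V^0]_{\varrho',\Sigma(7q,T)}\le C_\eps\lambda^{-\beta/2}T^{-1}qh^{1/2},
\]
where $\varrho'$ is conjugate to $\varrho$. Since $|\Sigma(7q,T)|\le CqT^3$, Lemma \ref{dual} with $I=[T,2T]$ yields
\[
c_\eps\mathsf m(h,q)\le C_\eps\lambda^{1-\beta/2}h^{1/2}q^2T\,[U_{\lambda,T}]_{\varrho,\Sigma(7q,T)}.
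\]
This is \eqref{conc}, and \eqref{conc2} follows from \eqref{Uu}.
\end{proof}

For the critical case we need the Littlewood--Paley inequality \cite[Theorem 6.1.2]{Gr}. It states that, if $\psi$ is a Schwartz function with integral zero and $1<\varrho<\infty$, then
\[
\Big\|\Big(\sum_j|\psi_{2^{-j}}*v|^2\Big)^{1/2}\Big\|_{L^\varrho}\le C\|v\|_{L^\varrho},\qquad\psi_\lambda=\lambda^3\psi(\lambda\,\cdot).
\]
We apply it to the components of $\nabla\varphi$, after a dilation. For $1<\varrho\le2$, Minkowski's inequality then gives
\begin{equation}\label{LP}
\sum_{j:\,2^j\le T}\|U_{K2^{-j},T}\|^2_{L^\varrho([T,2T]\times\RR^3)}\le C\|u\|^2_{L^\varrho([T,2T]\times\RR^3)},\qquad K\ge1.
\end{equation}

\begin{theorem}\label{blow}
Assume {\bf(Cb)} and $(u_0,v_0)\ne(0,0)$. If $\vartheta<\alpha$, or if $\gamma=\gamma_c$, then $\tau<\infty$ almost surely.
\end{theorem}

\begin{proof}
{\em Choice of $\bar\alpha$.} If $\gamma=\gamma_c$, take $\bar\alpha=\alpha_\sigma=\vartheta_\sigma$, which lies in $(1,2)$. Otherwise $\vartheta<\alpha$. Either of the inequalities $\vartheta\ge2$, $\alpha\le1$ would force $p\ge3$ and $\gamma\ge(5-\beta)/2$, and hence $\alpha\le1<\vartheta$. So we can choose $\bar\alpha$ with $\max(\vartheta,1)<\bar\alpha<\min(\alpha,2)$.
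\smallskip

\noindent{\em The front persists.} Almost surely on $\Omega_\infty$, we have $\cM(1,1)>0$. Indeed, if $\cM(1,1)=0$, then $g=0$ on $[0,1]\times\RR^3$. Hence $u=F=0$ there, and \eqref{mild} forces $I_0=0$ there, which is false. Thus $\cM(1,1)\succeq1$. By \eqref{conc2}, for every $\varrho>1$,
\[
\iint_{\Sigma(8,T)}|u|^\varrho\,dx\,dt\succeq T^{3-\varrho},\qquad T\ge14.
\]
With {\bf(Cb)} and \eqref{Ylow}, this gives
\begin{align}
&Y(2T)\succeq T^{3-p}+T^{\frac{5-\beta}2-\gamma},&&T\ge14,\label{first}\\
&\cM(h,q)\succeq q^{3-\gamma},&&q\ge14,\ 8\le h\le q.\label{Mfirst}
\end{align}
Suppose that $\beta>1$ and $\gamma\le\bar\alpha$. Then \eqref{hyp} holds with $h=8$ and $\mathsf m=q^{3-\gamma}$, because $\beta/4<1/2$. So, in that case,
\begin{equation}\label{second}
[u]_{\varrho,\Sigma(8q,T)}\succeq q^{1-\gamma}T^{-1},\qquad q\ge14,\ T\ge14q.
\end{equation}

\noindent{\em The case $\gamma\ne\gamma_c$.} We claim that $Y(T)\succeq T^{2-\vartheta}$ for large $T$. Since $\vartheta<\bar\alpha$, this and \eqref{tight} imply $P(\Omega_\infty)=0$.

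If $\vartheta=\vartheta_b$ or $\beta\le1$, the claim follows from \eqref{first}. Otherwise $\beta>1$ and $\vartheta=\gamma<\bar\alpha$. We use \eqref{second} with $T=14q$, and \eqref{Ylow}. Taking $\varrho=p$ (if $p<\infty$) and $\varrho=\gamma$, we get
\[
Y(28q)\succeq q^{4-p\gamma}+q^{\frac{7-\beta}2-\gamma^2}
=q^{2-\gamma}\Big(q^{(p-1)(\alpha_b-\gamma)}+q^{(\gamma-1)(\alpha_\sigma-\gamma)}\Big).
\]
The claim follows because $\gamma<\max(\alpha_b,\alpha_\sigma)$.
\smallskip

\noindent{\em The case $\gamma=\gamma_c$, $\beta\le1$.} Here $\gamma<2$, $\bar\alpha=\gamma-(1-\beta)/2$ and $\gamma(\bar\alpha-1)=1$. By \eqref{Mfirst}, condition \eqref{hyp} holds for $h=q\ge14$ with $\mathsf m=q^{3-\gamma}$. Fix $\eps>0$, and take $K,c'$ from Proposition \ref{transfer} with $\varrho=\gamma$. For $n\ge1$, let $T=14\cdot2^{n+3}$. For each $h=2^j$, $4\le j\le n+3$, the right-hand side of \eqref{conc} is $c'h^{1-\bar\alpha}T^{-1}$. Hence
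\[
\|U_{K/h,T}\|_{L^\gamma([T,2T]\times\RR^3)}^\gamma\ge c\,hT^3\,h^{\gamma(1-\bar\alpha)}T^{-\gamma}=c\,T^{3-\gamma}
\]
on $\Omega_\infty$, outside an event of probability $\eps$. By Markov's inequality, this holds for at least half of the $n$ values of $h$, outside an event of probability $2\eps$. Then \eqref{LP} and \eqref{Ylow} give
\begin{equation}\label{gain}
Y(2T)\ge c_\eps\,n^{\gamma/2}\,T^{2-\bar\alpha},
\end{equation}
with $c_\eps$ independent of $n$. By \eqref{tight}, $P(\Omega_\infty)\le2\eps+C_\eps n^{-\gamma\eta/2}$ for large $n$. Let $n\to\infty$ and then $\eps\to0$.
\smallskip

\noindent{\em The case $\gamma=\gamma_c$, $\beta>1$.} Now $\bar\alpha=\gamma<2$ and $\gamma(\gamma-1)=(3-\beta)/2$. From \eqref{second},
\[
\cM(h,q)\succeq q^{3-\gamma}h^{1-\gamma(\gamma-1)}=q^{3-\gamma}h^{\frac{\beta-1}2},\qquad112\le h\le q/2.
\]
This lower bound satisfies \eqref{hyp}, since its ratio to $(qh)^{\beta/4}q^{5/2-\gamma}$ is $(q/h)^{1/2-\beta/4}\ge1$. Take $q=2^{n+7}$, $T=14q$, and $h=2^j$ with $7\le j\le n+6$. The right-hand side of \eqref{conc} is $c'q^{1-\gamma}T^{-1}$ for each of these $n$ values of $h$. As before, \eqref{LP} gives
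\[
\int_T^{2T}\!\!\int|u|^\gamma\,dx\,dt\ge c_\eps n^{\gamma/2}T^{4-\gamma^2}
\]
on $\Omega_\infty$, outside an event of probability $2\eps$. Since $(7-\beta)/2-\gamma^2=2-\gamma$, inequality \eqref{Ylow} again yields \eqref{gain}, and $P(\Omega_\infty)=0$.
\end{proof}

\section{Global solutions for small initial values}\label{s4}

In this section we assume $\vartheta>\alpha$, together with the following condition, which involves no sign restriction.
\smallskip

\noindent{\bf(Cg)} For $|z|,|z'|\le1$,
\begin{align*}
|b(z)-b(z')|&\le C(|z|+|z'|)^{p-1}|z-z'|,\\
|\sigma(z)-\sigma(z')|&\le C(|z|+|z'|)^{\gamma-1}|z-z'|.
\end{align*}
If $p=\infty$, the first inequality means $b=0$.
\smallskip

The inequality $\vartheta>\alpha$ implies $p>1+\sqrt2$ and $\gamma>\gamma_c$. Hence $\alpha_b<\sqrt2$, $\alpha_\sigma<2$ and $\vartheta>1$. Replacing $p$ by $\min(p,3)$ and $\gamma$ by $\min(\gamma,(5-\beta)/2)$ preserves {\bf(Cg)}. It also preserves $\vartheta>\alpha$: a modified exponent has $\alpha_b=1$, $\vartheta_b=2$ in the first case, and $\alpha_\sigma=1$, $\vartheta_\sigma>3/2$ in the second. So we assume
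\[
p\le3,\qquad\gamma\le(5-\beta)/2.
\]

\subsection{Weighted estimates}

Fix $\kappa$ with $\alpha<1+\kappa<\vartheta$; then $0<\kappa<1$. If $\beta<1$, let $\theta=\beta$. If $\beta\ge1$, let $\theta\in[\beta/2,1)$. Put
\[
\mu=\frac{1+\theta-\beta}2\in\Big(0,\frac12\Big],\qquad e=\theta-\frac\beta2\in\Big[0,\frac12\Big).
\]
We choose $A<1$, and also $\theta$ when $\beta\ge1$, so close to $1$ that $A+\kappa>1$, $A>1/2$, $2A\gamma>3-\beta/2$, and
\begin{equation}\label{margin}
\max\Big\{2-Ap,\ \ 3-p(A+\kappa),\ \ \frac{3-\theta}2-A\gamma,\ \ \frac{5-\beta}2-\gamma(A+\kappa)\Big\}<-\kappa.
\end{equation}
This is possible. For $A=1$ and $\theta=\beta\wedge1$, the four inequalities in \eqref{margin} read $1+\kappa<\vartheta_b$, $\alpha_b<1+\kappa$, $1+\kappa<\vartheta_\sigma$ and $\alpha_\sigma<1+\kappa$. Moreover, $2\gamma_c>3-\beta/2$. We also record that
\begin{equation}\label{axis}
p\mu<2,\qquad2\gamma\mu\le3-\beta,
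\end{equation}
which follows from $2\mu\le\min(1,2-\beta)$.

Write $r=|x|$ and $q=t-r$. On the cone $\{q\ge1\}$ define
\[
w(t,x)=t^{-A}q^{-\kappa}\Big(\frac t{1+r}\Big)^\mu,\qquad w_1=t^{A-1}w,
\]
and let both vanish elsewhere. On the cone, $t^{-2}\le w_1\le w\le Ct^{-1/2}$. The last factor in $w$ allows for the focusing of the random radiation on the axis $x=0$.

\begin{prop}\label{weight}
On $\{q\ge1\}$ we have $\cL[w^p]+\cQ[w^\gamma]^{1/2}\le Cw_1$.
\end{prop}

\begin{proof}
For $(s,y)$ in the backward cone of $(t,x)$, write $R=t-s$, $\rho=|y|$, $\xi=s-\rho$ and $\eta=s+\rho$. Let $\bar q=t+r$. On the support of $w$ we have $1\le\xi\le q\le\eta\le\bar q$ and $\eta/2\le s\le\eta$. Moreover, $w\le C(w'+w'')$, where
\[
w'=s^{-A}\xi^{-\kappa}1_{\{\xi\ge1\}},\qquad w''=s^{-A-\kappa}\Big(\frac s{1+\rho}\Big)^\mu1_{\{\rho\le s/2\}}.
\]

\noindent{\em Contribution of $w''$.} The backward cone meets $\{\rho\le s/2\}$ only for $2q/3\le s\le2q$. Let $\ell\in[1,2q]$ be dyadic. The sphere of radius $R$ about $x$ meets $\{\rho\le\ell\}$ only if $|R-r|\le\ell$, and it does so in a cap of diameter at most $2\min(\ell,R)$. Integrating in $R$ gives
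\[
\cL[1_{\{\rho\le\ell\}}]\le C\ell^2\min(1,\ell/r),\qquad\cQ[1_{\{\rho\le\ell\}}]\le C\ell^{3-\beta}\min(1,\ell/r)^2.
\]
We have $\min(1,\ell/r)\le Cq/t$. On the backward cone,
\[
w''\le Cq^{-A-\kappa}\sum_\ell(q/\ell)^\mu1_{\{\ell/2\le1+\rho\le2\ell,\ \rho\le\ell\}}.
\]
Using \eqref{axis}, we obtain
\[
\cL[(w'')^p]\le Ct^{-1}q^{3-p(A+\kappa)},\qquad\cQ[(w'')^\gamma]^{1/2}\le Ct^{-1}q^{\frac{5-\beta}2-\gamma(A+\kappa)}\ln(2q).
\]
By \eqref{margin}, both are at most $Cw_1$.
\smallskip

\noindent{\em Contribution of $w'$ to the drift.} By \eqref{area} and $Ap>2$,
\[
\cL[(w')^p]\le\frac Cr\int_q^{\bar q}\eta^{1-Ap}\,d\eta\int_1^q\xi^{-p\kappa}\,d\xi\le Ct^{-1}q^{2-Ap}(1+q^{1-p\kappa})\ln(2q).
\]
The case $r=0$ follows in the limit. By \eqref{margin}, this is at most $Cw_1$.
\smallskip

\noindent{\em Contribution of $w'$ to the noise.} Let $F_h=s^{-A\gamma}1_{\{1\le\xi\le h\}}$ for dyadic $h\in[1,2q]$. We claim that
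\begin{equation}\label{Fh}
\cQ[F_h](t,x)\le C\,h^{1+2\mu}\,t^{-2}q^{3-\theta-2A\gamma}\Big(\frac t{1+r}\Big)^{2\mu}.
\end{equation}
On the backward cone, $(w')^\gamma\le C\sum_hh^{-\gamma\kappa}F_h$. So \eqref{Fh} gives
\[
\cQ[(w')^\gamma]^{1/2}\le Ct^{-1}\Big(\frac t{1+r}\Big)^\mu\Big(q^{\frac{3-\theta}2-A\gamma}+q^{\frac{5-\beta}2-\gamma(A+\kappa)}\Big)\ln(2q),
\]
which is at most $Cw_1$ by \eqref{margin}.

It remains to prove \eqref{Fh}. Suppose first that $r\le1$. Then $q\ge t/2$, and the sphere meets the support of $F_h(s)$ only if $0\le2s-t\le h+1$. Hence $\cQ[F_h]\le Cht^{2-\beta-2A\gamma}$, which implies \eqref{Fh}.

Now let $r\ge1$. At time $s$, the support of $F_h$ cuts out of the sphere a zone of area at most $CRsh/r$, by \eqref{area}. The circle of the sphere on which $|y|=\rho$ has radius $\mathsf a$, where
\[
4r^2\mathsf a^2=\big((r+R)^2-\rho^2\big)\big(\rho^2-(r-R)^2\big)=(\bar q-\eta)(\bar q-\xi)(q-\xi)(\eta-q).
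\]
Lemma \ref{zone} and \eqref{area} give
\[
\cQ[F_h]\le Ch^{2\mu}r^{\theta-2}\int_0^{h\wedge q}\!\!d\xi\int_q^{\bar q}\!d\eta\,\frac{R^{\theta-\beta}\,\eta^{1+2\mu-2A\gamma}}{[(\bar q-\eta)(\bar q-\xi)(q-\xi)(\eta-q)]^e}.
\]
Note that $\theta\le\beta$ and $2R=(\bar q-\eta)+(q-\xi)$.

If $r\ge t/2$, use $2R\ge\bar q-\eta$ and $\bar q-\xi\ge t$. The integral in $\xi$ is at most $Chq^{-e}$. Since $\bar q\ge3q$ and $2+2\mu-e-2A\gamma=3-\beta/2-2A\gamma<0$,
\[
\int_q^{\bar q}\eta^{1+2\mu-2A\gamma}(\eta-q)^{-e}(\bar q-\eta)^{-\beta/2}\,d\eta\le Ct^{-\beta/2}q^{3-\beta/2-2A\gamma}.
\]
The total power of $t$ is $\theta-2-e-\beta/2=-2$, and \eqref{Fh} follows.

If $r<t/2$, then $q$ and $\eta$ are comparable to $t$. Use $2R\ge q-\xi$ and $\bar q-\xi\ge q-\xi$. The integral in $\xi$ is then at most $C\int_0^{h\wedge q}(q-\xi)^{-\theta}d\xi\le Cht^{-\theta}$. The integral in $\eta$ is at most $Ct^{1+2\mu-2A\gamma}r^{1-2e}$. Since $\theta-1-2e=-2\mu$, we again obtain \eqref{Fh}.
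\end{proof}

\subsection{Uniform bounds on moments}

From now on, $w$ and $w_1$ denote the weights evaluated at $(t+3,x)$. They are positive on $\mathcal C=\{t\ge0,\ |x|\le t+2\}$, their values at points of $\mathcal C$ within distance one of each other are comparable, and Proposition \ref{weight} remains true on $\mathcal C$. By Huygens' principle and the decay of free waves, there is $M$ such that $|I_0|\le M\eps w$. Let
\[
S=\inf\Big\{t<\tau:\ \sup_{|x|\le t+1}\frac{|u(t,x)|}{w(t,x)}\ge2M\eps\Big\}.
\]
Take $\eps$ so small that $2M\eps w\le1$. Then $S<\tau$ if $S<\infty$, and $\tau=\infty$ if $S=\infty$. Put
\[
F=b(u)1_{\{t\le S\}},\qquad g=\sigma(u)1_{\{t\le S\}},\qquad J=J[g],\qquad\bar u=I_0+\cL[F]+J.
\]
Then $\bar u=u$ up to time $S$. Also $|F|\le C(\eps w)^p$ and $|g|\le C(\eps w)^\gamma$. Proposition \ref{weight} and the exponential martingale inequality give, on $\mathcal C$,
\begin{equation}\label{point}
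|\cL[F]|\le C\eps^pw_1,\qquad P\big(|J(t,x)|>y\,\eps^\gamma w_1(t,x)\big)\le2e^{-cy^2},\quad y>0.
\end{equation}

\begin{prop}\label{sup}
For small $\eps$, the field $J$ has a continuous version, and $E\big(\sup_{\mathcal C}|J|/w\big)\le C\eps^\gamma$.
\end{prop}

\begin{proof}
Fix $0<\delta<\min(1,2-\beta)$, $m=64/\delta$ and $T\ge2$. We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$. The constants below do not depend on $T$.
\smallskip

\noindent{\em Increments in space.} For $|H|\le1$, let
\[
\mathcal N=\sup_{(t,x)\in\mathcal C,\ t\le T}\frac{\|\bar u(t,x+H)-\bar u(t,x)\|_m}{w(t,x)}.
\]
This is finite by \eqref{point}. Outside $\mathcal C$, the increments of $\bar u$, $F$ and $g$ vanish. By {\bf(Cg)}, for $s\le T$,
\[
\|g(s,y+H)-g(s,y)\|_m\le C\eps^{\gamma-1}\mathcal Nw(s,y)^\gamma,
\]
and the same holds for $F$ with $p$ in place of $\gamma$.

Following \cite{DSS}, split the integrand of $J(t,x+H)-J(t,x)$ into two parts. The first is $[g(s,y)-g(s,y-H)]\,G(t-s,x+H-dy)$. By \eqref{bdg} and Proposition \ref{weight}, it contributes at most $C\eps^{\gamma-1}\mathcal Nw(t,x)$. The second is the difference between the measure $g(s,y)G(t-s,x-dy)$ and its translate by $H$. The convolution $G(R)*G(R)$ has density $(8\pi|y|)^{-1}1_{\{|y|\le2R\}}$. So the square of the $\cH$-norm of the second part is at most
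\[
C\eps^{2\gamma}\int_{|y|\le2T}\frac{|f(y+H)-f(y)|}{|y|}\,dy\le C\eps^{2\gamma}T^2|H|^\delta;
\]
to see the last inequality, split the integral at $|y|=2|H|$. Therefore
\[
\|J(t,x+H)-J(t,x)\|_m\le C\eps^{\gamma-1}\mathcal Nw(t,x)+C\eps^\gamma T^{3/2}|H|^{\delta/2}.
\]
Add the increments of $I_0$ and $\cL[F]$, and use $w\ge cT^{-2}$. This gives
\[
\mathcal N\le C(\eps^{p-1}+\eps^{\gamma-1})\mathcal N+C\eps T^4|H|^{\delta/2}.
\]
For small $\eps$, the first term can be absorbed, and we obtain
\begin{equation}\label{space}
\|J(t,x+H)-J(t,x)\|_m\le C\eps^\gamma T^4|H|^{\delta/2},\qquad t\le T.
\end{equation}

\noindent{\em Increments in time.} Let $\lambda\ge1$. By \eqref{space}, $\|J-\phi_\lambda*J\|_m\le C\eps^\gamma T^4\lambda^{-\delta/2}$. By \eqref{ker} and $\|g(s)\|_\cH\le C\eps^\gamma T^3$, we have $\|\partial_t(\phi_\lambda*J)\|_m\le C\eps^\gamma T^4\lambda^3$. Choose $\lambda=|t-t'|^{-1/4}$. Then, for points $P,P'$ of $[0,T]\times\RR^3$ with $|P-P'|\le1$,
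\[
\|J(P)-J(P')\|_m\le C\eps^\gamma T^4|P-P'|^{\delta/8}.
\]

\noindent{\em The supremum.} Cover $\mathcal C\cap\{t\le T\}$ by $C(T/d)^4$ cubes of side $d=T^{-128/\delta}$. By Kolmogorov's continuity theorem, $J$ has a continuous version, and the largest oscillation of $J$ over one of these cubes has $L^m(\Omega)$-norm at most
\[
C(T/d)^{4/m}\eps^\gamma T^4d^{\delta/8}\le C\eps^\gamma T^{-3}.
\]
Choose a point of $\mathcal C$ in each cube. By \eqref{point}, the maximum of $|J|/w_1$ over these points has expectation at most $C\eps^\gamma\sqrt{\ln T}$. Since $w_1\ge cT^{-2}$, we conclude that
\[
E\Big(\sup_{\mathcal C\cap\{t\le T\}}|J|/w_1\Big)\le C\eps^\gamma\sqrt{\ln T}.
\]
Finally, $w_1=(t+3)^{A-1}w$ with $A<1$, and we sum over dyadic $T$.
\end{proof}

\subsection{Existence and uniqueness of a global solution}

\begin{theorem}\label{global}
Assume {\bf(Cg)} and $\vartheta>\alpha$. There is $C>0$ such that, for all small $\eps$, with probability at least $1-C\eps^{1/3}$, the unique maximal solution to \eqref{mild} is global and satisfies
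\[
\sup_{x\in\RR^3}|u(t,x)|\le C\eps(1+t)^{-1/2},\qquad t\ge0.
\]
\end{theorem}

\begin{proof}
If $S<\infty$, then $|u(S,x)|=2M\eps w(S,x)$ for some $|x|\le S+1$. For small $\eps$, \eqref{point} gives $|I_0|+|\cL[F]|\le\frac32M\eps w$. So $\sup_{\mathcal C}|J|/w\ge M\eps/2$ on this event. By Proposition \ref{sup},
\[
P(S<\infty)\le C\eps^{\gamma-1}\le C\eps^{1/3},
\]
since $\gamma>\gamma_c>4/3$. On $\{S=\infty\}$ we have $\tau=\infty$ and $|u|\le2M\eps w$.
\end{proof}

\section{Examples}\label{s5}

The coefficients \eqref{model} satisfy both {\bf(Cb)} and {\bf(Cg)}.

\subsection{The equation without drift}
For $p=\infty$ we have $\vartheta=\vartheta_\sigma$ and $\alpha=\alpha_\sigma$. The first increases with $\gamma$ and the second decreases.
\smallskip

\noindent{\em Conclusion.} Consider $\partial_t^2u-\Delta u=|u|^\gamma\dot W$. If $1<\gamma\le\gamma_c$, every non-trivial solution blows up almost surely. If $\gamma>\gamma_c$, then $P(\tau=\infty)\to1$ as $\eps\to0$. As $\beta$ runs over $(0,2)$, the exponent $\gamma_c$ decreases from $2$ to $(1+\sqrt3)/2$, and it equals $(1+\sqrt5)/2$ at $\beta=1$.

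\subsection{Combined effect of the drift and the noise}
The condition $\vartheta>\alpha$ consists of four inequalities:
\[
p>1+\sqrt2,\qquad\gamma>\gamma_c,\qquad(p-1)(\gamma-1)>\frac{3-\beta}2,\qquad(p-1)\Big(\gamma-\frac{(1-\beta)_+}2\Big)>2.
\]
The last two do not follow from the first two. For instance, take $\beta=1$, $p=5/2$ and $\gamma=1.65$. The first two hold, but $(p-1)(\gamma-1)<1$.
\smallskip

\noindent{\em Conclusion.} For these values, small solutions are global when only the drift is present, and global with high probability when only the noise is present. When both are present, every non-trivial solution blows up almost surely. A combined effect of this kind is known for deterministic wave equations with two nonlinear terms \cite{HZ,HWY}.

\section{Appendix: the Riesz energy of a spherical zone}\label{s6}

A zone is the part of a sphere lying between two parallel planes. It is a union of coaxial circles, and we write $\mathsf a(y)$ for the radius of the circle through $y$.

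\begin{lemma}\label{zone}
Let $\beta/2\le\theta\le\beta$ and $\theta<1$. Put $2\mu=1+\theta-\beta$ and $e=\theta-\beta/2$. Every zone $\mathcal Z$, of area $|\mathcal Z|$, satisfies
\[
\int_{\mathcal Z}\int_{\mathcal Z}\frac{dS(y)\,dS(z)}{|y-z|^\beta}\le C(\beta,\theta)\,|\mathcal Z|^{2\mu}\int_{\mathcal Z}\mathsf a(y)^{-2e}\,dS(y).
\]
\end{lemma}

\begin{proof}
Let $\varpi$ be the length of a meridian arc across $\mathcal Z$, and let $\mathsf a_*$ be the maximum of $\mathsf a$ on $\mathcal Z$. Concavity of the sine on $[0,\pi]$ gives $|\mathcal Z|\ge\pi\varpi\mathsf a_*$ and $\varpi\le\pi\mathsf a_*$. In particular, the diameter of $\mathcal Z$ is at most $6\mathsf a_*$.

A ball of radius $\ell$ meets each circle in a length at most $2\pi\ell$. It therefore meets $\mathcal Z$ in an area at most $C\min(\ell^2,\ell\varpi)\le C\ell^{2-2\mu}\varpi^{2\mu}$, since $0<2\mu\le1$. Sum over dyadic $\ell\le12\mathsf a_*$, and use $2-2\mu-\beta=1-\theta>0$. For $y\in\mathcal Z$, this gives
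\[
\int_{\mathcal Z}\frac{dS(z)}{|y-z|^\beta}\le C\varpi^{2\mu}\mathsf a_*^{1-\theta}\le C|\mathcal Z|^{2\mu}\mathsf a_*^{-2e}\le C|\mathcal Z|^{2\mu}\mathsf a(y)^{-2e}.
\]
Integrating in $y$ proves the lemma.
\end{proof}

\end{document}
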